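\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bFp}{\overline{\mathbf{F}}_p}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\cond}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}
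\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ergodic averages with trace functions along all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that ergodic averages weighted by trace functions modulo $p$ without Artin--Schreier components converge almost everywhere along all primes, which answers a question of Kowalski. A single exceptional set serves for all irreducible trace functions of bounded rank and conductor $o(\sqrt p)$, apart from phases of degree at most two. We also treat multiple averages, determine which of these trace functions satisfy the analogue of Sarnak's conjecture, and answer a question of Hauke and Kowalski on the roots of $X^2+1$ modulo primes.
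\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's Theorem describes the averages of an integrable function $\varphi$ along almost every orbit of a dynamical system $(X,\mu,f)$, that is, of a measure-preserving map $f$ on a probability space. The Wiener--Wintner Theorem adds that one exceptional set serves for all the twists of these averages by characters $e(n\theta)$.

We consider here the averages
\begin{equation}\label{eq-sp}
s_p(x)=\frac1p\sum_{0\leq n<p}t_p(n)\varphi(f^n(x)),
\end{equation}
where $t_p$ is a \emph{trace function} modulo the prime $p$, such as the Legendre symbol or the normalized Kloosterman sum. Kowalski~\cite{Ko} proved that if the conductors are bounded, there are no Artin--Schreier components and $\varphi\in L^2$, then $s_p\to0$ almost everywhere along any set $\mathsf P$ of primes with
\[
\sum_{p\in\mathsf P}\frac{(\log p)^2}{p}<+\infty.
\]
A Borel--Cantelli argument in $L^2$ cannot reach all primes, since $\|s_p\|_2^2$ may be of size $1/p$. Whether sparseness is really needed is the question that led Hauke and Kowalski~\cite[\S\,2]{HK} to study rational approximation with chosen numerators. They showed that $(s_p)$ can diverge when the $t_p$ are additive characters, and left the question itself open. We will see that additive characters are the only source of divergence.

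To state the results, we fix some terminology. A \emph{sheaf modulo $p$} is a middle-extension $\overline{\mathbf Q}_\ell$-sheaf $\sF$ on $\Aa^1_{\Fp}$, pure of weight $0$, where $\ell\neq p$ and $\overline{\mathbf Q}_\ell$ is identified with $\Cc$. We view its trace function $t_\sF$ as a periodic function on $\Zz$; it satisfies $|t_\sF|\leq\rank(\sF)$. If $S\subset\bFp$ is the set of singularities, the conductor is
\[
\cond(\sF)=\rank(\sF)+|S|+\sum_{s\in S\cup\{\infty\}}\swan_s(\sF).
\]
The words \emph{irreducible} and \emph{component} are meant geometrically unless we say otherwise. We write $\sL_{\psi(P)}$ for the sheaf with trace function $e(P(n)/p)$. An \emph{Artin--Schreier component} is a component $\sL_{\psi(aX)}$ with $a\in\Fp$, possibly zero.

\begin{theorem}\label{th-all}
Let $t_p$ be the trace functions of sheaves $\sF_p$ modulo $p$ of bounded rank with $\cond(\sF_p)=o(\sqrt p)$, for instance of bounded conductor. Let $(X,\mu,f)$ be any dynamical system and $\varphi\in L^1(\mu)$. As $p\to+\infty$ along all primes, the following hold for almost all $x$.

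\emph{(1)} If the $\sF_p$ have no Artin--Schreier component, then $s_p(x)\to0$.

\emph{(2)} If $f$ is weakly mixing, then $s_p(x)-\bigl(\frac1p\sum_{n<p}t_p(n)\bigr)\int\varphi\,d\mu\to0$.
\end{theorem}

For example, if $f$ is ergodic, the average of $\varphi(f^n(x))$ over the quadratic residues $0<n<p$ tends to $\int\varphi\,d\mu$ almost everywhere.

The exceptional set in Theorem~\ref{th-all} may depend on the family $(\sF_p)$. Our main result is that this dependence comes only from linear and quadratic phases. Say that an irreducible sheaf $\sF$ has \emph{degree} $d$ if it is geometrically isomorphic to $\sL_{\psi(P)}$ with $P\in\Fp[X]$ of degree $d<p$ (constants having degree $0$). Then $t_\sF(n)=\alpha e(P(n)/p)$ with $|\alpha|=1$. For all other irreducible sheaves, we put $\deg\sF=+\infty$.

\begin{theorem}\label{th-uniform}
Let $(X,\mu,f)$ be a dynamical system and $\varphi\in L^1(\mu)$. There is a set $X_0\subset X$ of measure $1$ such that
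\[
\lim_{p\to+\infty}\frac1p\sum_{0\leq n<p}t_{\sF_p}(n)\varphi(f^n(x))=0
\]
for every $x\in X_0$ and every family of irreducible sheaves $\sF_p$ of bounded rank with $\cond(\sF_p)=o(\sqrt p)$ and $\deg\sF_p\geq3$. This is false in general if degree $2$ is allowed.
\end{theorem}

Thus the sheaves may be chosen \emph{after} the orbit is known. The range $o(\sqrt p)$ for the conductor is the whole range in which the Riemann Hypothesis over finite fields directly gives the case $\varphi=1$.

If all phases of bounded degree are excluded, we can also handle multiple averages and short sums. This requires a definition.

\begin{definition}
A sequence $(\sF_j,N_j)_{j\geq1}$ is \emph{admissible} if the $\sF_j$ are irreducible sheaves of bounded rank modulo primes $p_j$, and the integers $N_j$ satisfy $1\leq N_j\leq p_j$ and $\cond(\sF_j)\sqrt{p_j}/N_j\to0$.
\end{definition}

\begin{theorem}\label{th-multiple}
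Let $(X,\mu,f)$ be a dynamical system and $\varphi_1,\ldots,\varphi_k\in L^\infty(\mu)$, or $k=1$ and $\varphi_1\in L^1(\mu)$. There is a set $X_0\subset X$ of measure $1$ such that
\[
\lim_{j\to+\infty}\frac1{N_j}\sum_{0\leq n<N_j}t_{\sF_j}(n)\,\varphi_1(f^n(x))\varphi_2(f^{2n}(x))\cdots\varphi_k(f^{kn}(x))=0
\]
for every $x\in X_0$ and every admissible sequence with $\deg\sF_j\to+\infty$.
\end{theorem}

On the way, we classify the trace functions which satisfy the analogue of Sarnak's conjecture~\cite{Sa}. This analogue was proved by Kowalski~\cite{Ko} for Legendre symbols, Kloosterman sums and certain other families, and by El Abdalaoui, Shparlinski and Steiner~\cite{ESS} for Kloosterman sums.

\begin{theorem}\label{th-sarnak}
An admissible sequence satisfies $\deg\sF_j\to+\infty$ if and only if
\[
\lim_{j\to+\infty}\frac1{N_j}\sum_{0\leq n<N_j}t_{\sF_j}(n)\varphi(f^n(x))=0
\]
for every continuous map $f$ of topological entropy zero on a compact metric space $X$, every continuous $\varphi\colon X\to\Cc$ and every $x\in X$.
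\end{theorem}

In the other direction, the hypothesis of Theorem~\ref{th-all}\,(1) is needed even for exponential sums defined over $\Zz$. This follows from the answer to a second question, raised in the introduction of~\cite{HK}.

\begin{theorem}\label{th-roots}
Let $c>0$. For almost all $y\in[0,1]$, there are infinitely many primes $p$ for which some root $0\leq\nu<p$ of $\nu^2\equiv-1\pmod p$ satisfies $|y-\nu/p|\leq c/p$. Consequently, for the weights
\[
t_p(n)=\sum_{\nu^2\equiv-1\ (\mathrm{mod}\ p)}e(-\nu n/p),\qquad p\equiv1\pmod4,
\]
there are a dynamical system and a bounded $\varphi$ for which $(s_p)$ diverges almost everywhere.
\end{theorem}

The proof of Theorem~\ref{th-multiple} rests on two properties of trace functions. They are \emph{locally random} (Section~\ref{sec-corr}), so they cannot correlate with the zero-entropy part of a system (Section~\ref{sec-det}). They are also \emph{few}, so almost surely none of them correlates with the remaining part (Section~\ref{sec-prob}). Theorems~\ref{th-all} and~\ref{th-uniform} are completed in Section~\ref{sec-poly}. Section~\ref{sec-roots}, which can be read independently, proves Theorem~\ref{th-roots}.

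\begin{remark}
(1) Several ideas are borrowed. The passage from correlations to zero entropy is Sarnak's~\cite{Sa}. The use of martingales to reduce multiple averages to zero entropy is due to Derrien and Lesigne~\cite{DL}. Counting sheaves through quasi-orthogonality is due to Fouvry, Kowalski and Michel~\cite{FKM1}. Section~\ref{sec-poly} adapts the layer construction of Bourgain, Furstenberg, Katznelson and Ornstein~\cite{BFKO}.

(2) For a fixed weight, Brokering Pinilla and Krause~\cite{BK} have shown that decay of Fourier coefficients and Gowers norms just short of the Borel--Cantelli threshold does not imply pointwise convergence.

(3) We obtain no rate of convergence, and we do not treat polynomial iterates such as $f^{n^2}$.
\end{remark}

\subsection*{Notation}
We put $e(z)=e^{2\pi iz}$, and write $\|z\|$ for the distance from $z\in\Rr$ to $\Zz$, $\Dd$ for the closed unit disc and $\lambda$ for Lebesgue measure. The letters $p$ and $q$ denote primes, and sums over $n<N$ start at $0$. The translate $[+h]^*\sF$ has trace function $t_\sF(n+h)$. For $0<\delta\leq1$, we let $\sT_N(r,\delta)$ be the collection of irreducible sheaves $\sF$, modulo any prime $p\geq N$, such that
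\[
\rank(\sF)\leq r,\qquad\cond(\sF)\sqrt p\leq\delta N.
\]

\section{Preliminaries}

We use Deligne's Riemann Hypothesis~\cite{De} in the following standard form.

\begin{proposition}[Deligne]\label{pr-rh}
Let $\sF_1,\ldots,\sF_k$ be irreducible sheaves modulo $p$ of rank at most $r$ and conductor at most $C$. If their tensor product, on the open set where all are lisse, has no trivial component, then
\[
\sum_{n\in\Fp}t_{\sF_1}(n)\cdots t_{\sF_k}(n)\ll_{r,k}C\sqrt p.
\]
Moreover, we always have $\sum_{n\in\Fp}|t_{\sF_1}(n)|^2=p+O_r(C\sqrt p)$.
\end{proposition}

The dependence on $C$ is linear by the Euler--Poincar\'e formula, because the slopes of a tensor product at a point do not exceed the largest slope of the factors (compare~\cite[\S\,3]{FKM1}). The dual of $\sF$ has the same conductor and has trace function $\overline{t_\sF}$.

The next lemma is a variant of the main result of~\cite{FKM1}, proved by the well-known tensor power argument for almost orthogonal vectors.

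\begin{lemma}\label{lm-count}
If $\delta$ is small enough in terms of $r$, the sheaves in $\sT_N(r,\delta)$ have at most $\exp(O_r(\delta N))$ trace functions, up to scalars of modulus $1$.
\end{lemma}

\begin{proof}
At most $(\delta N)^2\leq e^{2\delta N}$ primes occur; fix one of them, $p$. Geometrically isomorphic irreducible sheaves have the same trace function up to such a scalar. By Proposition~\ref{pr-rh}, any $M$ pairwise non-isomorphic ones give unit vectors $v_1,\ldots,v_M\in\Cc^p$ with $|\langle v_i,v_j\rangle|\leq\gamma=K\delta N/p$ for $i\neq j$, where $K=K(r)\geq1$. For small $\delta$, we have $p^{-1/2}\leq\gamma\leq1/4$.

Let $s=\lceil12\gamma^2p\rceil\leq p$. The vectors $v_i^{\otimes s}$ lie in a space of dimension $D=\binom{p+s-1}{s}\leq(2ep/s)^s$, and so $D\gamma^{2s}\leq1/2$. Their Gram matrix has trace $M$ and rank at most $D$. The Cauchy--Schwarz inequality for its eigenvalues gives
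\[
M^2\leq D\sum_{i,j}|\langle v_i,v_j\rangle|^{2s}\leq DM+M^2/2.
\]
Hence $M\leq2D\leq\gamma^{-2s}$, and
\[
\log M\leq(24\gamma^2p+2)\log(1/\gamma)\leq24\gamma p+\log p\ll_r\delta N.\qedhere
\]
\end{proof}

We also need a fact about translations, which is close to~\cite[Lemma 5.4]{FKM2}.

\begin{lemma}\label{lm-free}
Let $\sG$ be an irreducible lisse sheaf on $\Aa^1_{\bFp}$ of rank at least $2$, with $\swan_\infty(\sG)<p$. Then $[+h]^*\sG\not\simeq\sG$ for all $h\in\Fp^\times$.
\end{lemma}

\begin{proof}
The Fourier transform $\widehat\sG$ is an irreducible middle-extension sheaf~\cite[\S\,7.3]{Ka}. Its rank $R\geq1$ equals $\swan_\infty(\sG\otimes\sL_{\psi(aX)})-\rank(\sG)$ for generic $a$. Twisting by $\sL_{\psi(aX)}$ raises each slope by at most $1$, so $R\leq\swan_\infty(\sG)<p$. If $[+h]^*\sG\simeq\sG$, then $\widehat\sG\otimes\sL_{\psi(hX)}\simeq\widehat\sG$. Taking determinants on a dense open set shows that $\sL_{\psi(RhX)}$ is trivial, so $h=0$.
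\end{proof}

Finally, Birkhoff's Theorem gives
\begin{equation}\label{eq-birkhoff}
\int_X\limsup_{N\to+\infty}\frac1N\sum_{n<N}|\varphi(f^{in}(x))|\,d\mu(x)=\|\varphi\|_1\qquad(i\geq1).
\end{equation}
Since our weights are bounded, this allows us to approximate $\varphi$ in $L^1$ when proving almost everywhere convergence to $0$.

\section{Correlations of translates}\label{sec-corr}

Sums of products of translates of a trace function are usually estimated by first determining its monodromy group, as in~\cite{FKM3}. The point of the next result is that it assumes nothing about this group.

\begin{proposition}\label{pr-chowla}
Let $H\geq1$ and let $\sF$ be an irreducible sheaf modulo $p$ of rank at most $r$ with $\deg\sF>H$. Let $J\subset\{0,\ldots,H-1\}$ be non-empty, let $t_h\in\{t_\sF,\overline{t_\sF}\}$ for $h\in J$, and let $b\in\Fp$. Then
\[
\sum_{n\in\Fp}e(bn/p)\prod_{h\in J}t_h(n+h)\ll_{r,H}\cond(\sF)\sqrt p.
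\]
\end{proposition}

\begin{proof}
We may assume that $\cond(\sF)\leq\sqrt p$ and that $p$ is large in terms of $r$ and $H$, since the bound is otherwise trivial. By Proposition~\ref{pr-rh}, it is enough to show that the corresponding tensor product has no trivial component. Suppose that it has one. We translate by $-\max J$ and dualize if needed. Since $\sF$ is irreducible, it is then a component of a sheaf
\begin{equation}\label{eq-past}
\sL_{\psi(\pm bX)}\otimes\bigotimes_{h\in J'}[-h]^*\sF^{\pm},\qquad J'\subset\{1,\ldots,H-1\},
\end{equation}
where each $\sF^\pm$ is $\sF$ or its dual.

We will use the following observation twice. If $\Fp$ acts freely on a set, and $\Sigma$ is a non-empty subset with
\begin{equation}\label{eq-sigma}
\Sigma\subset\bigcup_{1\leq h<H}(\Sigma+h),
\end{equation}
then $|\Sigma|\geq p/H$. Indeed, starting from a point of $\Sigma$, we can go all the way round its orbit in steps of length less than $H$ without leaving $\Sigma$.

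Let $S\subset\bFp$ be the set of singularities of $\sF$, and $G$ its geometric monodromy group.

\textbf{(Case 1: $S\neq\emptyset$).} At each point of $S$, the sheaf $\sF$ is ramified, hence so is a factor of~\eqref{eq-past}. Thus $S$ satisfies~\eqref{eq-sigma}, which contradicts $|S|\leq\sqrt p$.

\textbf{(Case 2: $S=\emptyset$ and $G$ is infinite).} The identity component $G^0$ is semisimple~\cite[1.3.9]{De}. View its Lie algebra $\mathfrak g\neq0$, with the adjoint action, as a lisse subsheaf of $\sF\otimes\sF^\vee$ on $\Aa^1_{\bFp}$. Let $\Sigma$ be the set of isomorphism classes of components of $\mathfrak g$, so that $1\leq|\Sigma|\leq r^2$. Each of them has rank at least $3$, because $G^0$ is semisimple, and has Swan conductor at most $r^2\cond(\sF)<p$. By Lemma~\ref{lm-free}, translations act freely on the classes of such sheaves.

Let $G'$ be the geometric monodromy group of $\sL_{\psi(bX)}\oplus\bigoplus_{1\leq h<H}[-h]^*\sF$. The sheaf~\eqref{eq-past}, hence also $\sF$, comes from an algebraic representation of $G'$. This gives a surjection $G'\to G$ compatible with the maps from the geometric fundamental group, so the sheaf $\mathfrak g$ is a quotient of $\mathrm{Lie}(G')$. On the other hand, $\sL_{\psi(bX)}$ has finite monodromy, so $\mathrm{Lie}(G')$ is a subsheaf of $\bigoplus_{1\leq h<H}[-h]^*\mathfrak g$. Thus $\Sigma$ satisfies~\eqref{eq-sigma}, which contradicts $|\Sigma|\leq r^2$.

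\textbf{(Case 3: $S=\emptyset$ and $G$ is finite).} By Jordan's Theorem, $G$ has an abelian normal subgroup of index bounded in terms of $r$, hence less than $p$. As $\Aa^1_{\bFp}$ has no non-trivial connected tame \'etale covering, this index is $1$. So $G$ is abelian and $\sF$ has rank $1$.

Consider the character at infinity attached to $\sF$ by local class field theory, and let $\mathfrak m$ be the maximal ideal. Since $\swan_\infty(\sF)<p$, this character is trivial on $1+\mathfrak m^p$, which contains $(1+\mathfrak m)^p$. Hence $\sF^{\otimes p}$ is tame, and so geometrically trivial. By Artin--Schreier theory, $\sF$ is geometrically isomorphic to $\sL_{\psi(P)}$ for a unique $P\in\bFp[X]$ all of whose exponents are prime to $p$, and $\deg P=\swan_\infty(\sF)<p$. Uniqueness gives $P\in\Fp[X]$. Thus $d=\deg P$ satisfies $H<d<p$.

The original tensor product is now $\sL_{\psi(Q)}$ with $Q=bX+\sum_{h\in J}\pm P(X+h)$. In $\Fp[Z]$, write $\sum_{h\in J}\pm Z^h=(Z-1)^mu(Z)$ with $u(1)\neq0$ and $m<H$. Let $Z$ act by translation by $1$ on non-constant polynomials of degree less than $p$. Then $u(Z)$ preserves the degree and $Z-1$ lowers it by exactly $1$. So $\deg Q=d-m$ lies between $2$ and $p-1$, and $\sL_{\psi(Q)}$ is non-trivial. This is again a contradiction.
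\end{proof}

Although only distinct translates are allowed above, this is enough for exponential concentration, by the argument of Azuma~\cite{Az}.

\begin{corollary}\label{cor-conc}
Let $\sF\in\sT_N(r,\delta)$ with $\deg\sF>H$. For $a\in\Dd^H$ and $0<\eps\leq1$, we have
\[
\frac1N\Bigl|\Bigl\{0\leq n<N\,\mid\,\Bigl|\sum_{h<H}a_ht_\sF(n+h)\Bigr|>2r\eps H\Bigr\}\Bigr|\leq4e^{-\eps^2H/2}+O_{r,H}(\sqrt\delta).
\]
\end{corollary}

\begin{proof}
Let $g(n)=\prod_{h\in J}t_h(n+h)$ be as in Proposition~\ref{pr-chowla}, and let $L=\lceil\delta N\rceil\leq N$. By Fourier inversion on $\Fp$, the Cauchy--Schwarz inequality and Parseval's formula, the proposition gives $\sum_{n<N}\sum_{l<L}g(n+l)\ll_{r,H}\delta N\sqrt{NL}$. Therefore
\begin{equation}\label{eq-short}
\sum_{n<N}g(n)=\frac1L\sum_{n<N}\sum_{l<L}g(n+l)+O_{r,H}(L)\ll_{r,H}\sqrt\delta N.
\end{equation}

For $\omega\in\{\pm1,\pm i\}$, put $u_h(n)=\mathrm{Re}(\omega a_ht_\sF(n+h))/r\in[-1,1]$. We use the convexity inequality $e^{\eps u}\leq\cosh\eps+u\sinh\eps$ for $|u|\leq 1$, expand the product over $h$, and apply~\eqref{eq-short} to each non-constant term. This yields
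\[
\frac1N\sum_{n<N}\exp\Bigl(\eps\sum_{h<H}u_h(n)\Bigr)\leq(\cosh\eps)^H+O_{r,H}(\sqrt\delta)\leq e^{\eps^2H/2}+O_{r,H}(\sqrt\delta).
\]
Every $n$ counted in the statement has $\sum_hu_h(n)>\eps H$ for some $\omega$, and Markov's inequality concludes the proof.
\end{proof}

\section{Deterministic sequences}\label{sec-det}

For $r\geq1$ and a sequence $z=(z(n))_{n\geq0}$, we define
\[
\Theta_r(z)=\lim_{\delta\to0}\ \limsup_{N\to+\infty}\ \sup_{\substack{\sF\in\sT_N(r,\delta)\\\deg\sF\geq1/\delta}}\Bigl|\frac1N\sum_{n<N}t_\sF(n)z(n)\Bigr|,
\]
an empty supremum being $0$. The limit is monotone, and the supremum is a continuous function of $z(0),\ldots,z(N-1)$. Thus $\Theta_r$ is a Borel function of $z$. It is subadditive and at most $r\limsup\frac1N\sum_{n<N}|z(n)|$. If $\Theta_r(z)=0$ for all $r$, then $\sum_{n<N_j}t_{\sF_j}(n)z(n)=o(N_j)$ for every admissible sequence with $\deg\sF_j\to+\infty$.

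\begin{definition}
A sequence $z$ with values in $\Dd$ is \emph{deterministic} if, for every $\eta>0$, there are arbitrarily large integers $H$ and sets $W\subset\Dd^H$ with $|W|\leq e^{\eta H}$ such that, for all $n$ outside a set of upper density at most $\eta$, some $a\in W$ satisfies $\max_{h<H}|z(n+h)-a_h|\leq\eta$.
\end{definition}

\begin{proposition}\label{pr-det}
If $z$ is deterministic, then $\Theta_r(z)=0$ for all $r$.
\end{proposition}

\begin{proof}
Let $0<\eps\leq1$ and $\eta=\eps^2/4$, and take $H$ and $W$ as in the definition. We have
\[
\frac1N\sum_{n<N}t_\sF(n)z(n)=\frac1N\sum_{n<N}\frac1H\sum_{h<H}t_\sF(n+h)z(n+h)+O(rH/N).
\]
For $\delta<1/H$, we apply Corollary~\ref{cor-conc} to every $a\in W$. The inner average has modulus at most $2r\eps+r\eta$, except for a proportion at most
\[
\eta+o(1)+e^{\eta H}\bigl(4e^{-2\eta H}+O_{r,H}(\sqrt\delta)\bigr)
\]
of the integers $n<N$, where we bound it by $r$. Hence $\Theta_r(z)\leq r(2\eps+2\eta+4e^{-\eta H})$. We let $H\to+\infty$ and then $\eps\to0$.
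\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sarnak}]
Suppose that $f$ has topological entropy zero and that $\varphi\colon X\to\Dd$ is continuous. The definition of entropy by spanning sets and the uniform continuity of $\varphi$ show that $(\varphi(f^n(x)))_n$ is deterministic. So Proposition~\ref{pr-det} gives one implication.

Conversely, suppose that $\deg\sF_j\leq d$ along a subsequence. We thin it out and renumber so that $N_j$ increases and $N_{j-1}/N_j\to0$. Put $N_0=0$ and $z(n)=\overline{t_{\sF_j}(n)}$ for $N_{j-1}\leq n<N_j$. Then $N_j^{-1}\sum_{n<N_j}t_{\sF_j}(n)z(n)\to1$.

Any limit of shifts of $z$ by integers tending to infinity agrees, from some point on, with a sequence $e(P(n))$ where $P\in\Rr[X]$ has degree at most $d$. Hence every invariant measure on the orbit closure of $z$ is carried by these polynomial sequences. They form a torus on which the shift is a unipotent automorphism. By the variational principle, the orbit closure has topological entropy zero.
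\end{proof}

\section{Almost all orbits}\label{sec-prob}

This section contains the proof of Theorem~\ref{th-multiple}. Fix $r\geq1$ and put
\[
Z_n(x)=\prod_{i=1}^k\varphi_i(f^{in}(x)),\qquad\Lambda(\varphi_1,\ldots,\varphi_k)=\int_X\Theta_r\bigl((Z_n(x))_n\bigr)\,d\mu(x).
\]
We must show that $\Lambda=0$. This functional is subadditive and absolutely homogeneous in each argument. By~\eqref{eq-birkhoff}, we have for each $i$
\begin{equation}\label{eq-cont}
\Lambda(\varphi_1,\ldots,\varphi_k)\leq r\|\varphi_i\|_1\prod_{j\neq i}\|\varphi_j\|_\infty.
\end{equation}
We may therefore assume that all $\varphi_i$ are measurable for a finite partition $\sP$. After coding orbits by $\sP$, we may also assume that $f$ is the one-sided shift on a finite alphabet, and that $\sP$ is the partition by the first letter.

Let $\sB$ be the Borel $\sigma$-algebra, $\sB_m=f^{-m}\sB$ and $\sB_\infty=\bigcap_m\sB_m$. By a \emph{difference of level $m$}, we mean a bounded $\sB_m$-measurable function $d$ with $\expect(d\mid\sB_{m+1})=0$. The reverse martingale theorem gives
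\[
\varphi_i=\expect(\varphi_i\mid\sB_\infty)+\sum_{m\geq0}\bigl(\expect(\varphi_i\mid\sB_m)-\expect(\varphi_i\mid\sB_{m+1})\bigr)
\]
in $L^1$, with uniformly bounded partial sums. Using~\eqref{eq-cont} again, we are reduced to the case where $|\varphi_i|\leq1$ and each $\varphi_i$ is either a difference or a $\sB_\infty$-measurable function with finitely many values. The next two lemmas then finish the proof.

\begin{lemma}
If at least one $\varphi_i$ is a difference, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Let $i$ be the smallest such index, let $m$ be the level of $\varphi_i$, and let $n>m$. For $j<i$, the function $\varphi_j\circ f^{jn}$ is $\sB_\infty$-measurable. For $j>i$, it is $\sB_{in+m+1}$-measurable, because $jn\geq in+m+1$. Hence $Z_n$ is a difference of level $in+m$. These levels increase strictly with $n$, so $Z_{N-1},Z_{N-2},\ldots,Z_{m+1}$ is a martingale difference sequence.

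For any function $t$ with $|t|\leq r$, the Azuma--Hoeffding inequality~\cite{Az}, applied to real and imaginary parts, gives
\[
\mu\Bigl(\Bigl|\sum_{m<n<N}t(n)Z_n\Bigr|>\eps N\Bigr)\leq4\exp\Bigl(-\frac{\eps^2N}{4r^2}\Bigr).
\]
By Lemma~\ref{lm-count}, if $\delta$ is small in terms of $\eps$ and $r$, the union of these events over all $t=t_\sF$ with $\sF\in\sT_N(r,\delta)$ has measure at most $4\exp(-\eps^2N/(8r^2))$. This is summable in $N$. By the Borel--Cantelli Lemma, $\Theta_r((Z_n(x))_n)\leq\eps$ almost everywhere, for each $\eps>0$.
\end{proof}

\begin{lemma}
If all $\varphi_i$ are measurable for a finite partition $\sQ\subset\sB_\infty$, then $(Z_n(x))_n$ is deterministic for almost all $x$. In particular, $\Lambda=0$.
\end{lemma}

\begin{proof}
Write $\sQ_L=\bigvee_{n<L}f^{-n}\sQ$, and similarly $\sP_L$. We recall why $\Ent(\sQ_L)=o(L)$, where $\Ent$ is Shannon entropy. Let $h_\mu=\Ent(\sP\mid\sB_1)$ be the entropy of $f$. We have $\Ent(\sP_L\vee\sQ_L)=Lh_\mu+o(L)$ by the Kolmogorov--Sinai Theorem. Since $\sQ_L\subset\sB_L$, we also have $\Ent(\sP_L\mid\sQ_L)\geq\Ent(\sP_L\mid\sB_L)=Lh_\mu$. The claim follows by subtraction.

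Fix $\eta>0$. Let $B_H$ be the union of the atoms of $\sQ_{kH}$ of measure less than $e^{-\eta H/k}$. There are at most $e^{\eta H/k}$ other atoms, and
\[
\mu(B_H)\leq\frac{k\Ent(\sQ_{kH})}{\eta H}\to0\qquad(H\to+\infty).
\]
The word $(Z_{n+h}(x))_{h<H}$ is determined by the atoms of $\sQ_{kH}$ containing $f^n(x),\ldots,f^{kn}(x)$. So it belongs to a fixed set of at most $e^{\eta H}$ words, unless one of these points lies in $B_H$. Let $\Delta_H(x)$ be the upper density of the set of $n$ for which this happens. By~\eqref{eq-birkhoff}, $\int\Delta_H\,d\mu\leq k\mu(B_H)$, and Fatou's Lemma gives $\liminf_H\Delta_H(x)=0$ almost everywhere.

We apply this to a sequence of values of $\eta$ tending to $0$. The last assertion follows from Proposition~\ref{pr-det}.
\end{proof}

\section{Polynomial phases}\label{sec-poly}

\subsection{Separation of scales}

A phase of bounded degree is itself deterministic, so another argument is needed. We use the fact that a phase modulo a large prime seldom resembles, on a short interval, a phase modulo a much smaller prime.

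\begin{proposition}\label{pr-poly}
Let $d\geq2$ and, for each $p$, let $\sP_p\subset\Fp[X]$ be a set of polynomials of degree exactly $d$. If $d=2$, assume that $|\sP_p|$ is bounded. For any dynamical system and any $\varphi\in L^1(\mu)$, we have almost everywhere
\[
\lim_{p\to+\infty}\ \sup_{P\in\sP_p}\Bigl|\frac1p\sum_{n<p}e(P(n)/p)\varphi(f^n(x))\Bigr|=0.
\]
\end{proposition}

Let $\sW_p$ be the set of functions $n\mapsto e(-P(n+h)/p)$ with $P\in\sP_p$, $h\in\Zz$ and $|h|\leq\sqrt p$. We say that a sequence $z$ has an \emph{$(\eta,A,B)$-match at $m$} if there are a prime $p\in[A,B]$ and $v\in\sW_p$ with
\[
\Bigl|\sum_{n<p}z(m+n)\overline{v(n)}\Bigr|>\eta p.
\]

\begin{lemma}\label{lm-match}
Let $\eta>0$. If $A$ is large enough, then for every $B\geq A$ and all sufficiently large primes $q$, each $w\in\sW_q$ has an $(\eta,A,B)$-match at no more than $\eta q$ integers $0\leq m<q$.
\end{lemma}

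\begin{proof}
We use Weyl's inequality in the following form (see~\cite[Prop.\,4.3]{GT}). There is $K=K(d,\eta)\geq1$ such that, if $|\sum_{n<p}e(\alpha_dn^d+\cdots+\alpha_0)|>\eta p$, then some integer $1\leq l\leq K$ satisfies $\|l\alpha_i\|\leq Kp^{-i}$ for all $1\leq i\leq d$.

Write $w(n)=e((an^d+a'n^{d-1}+\cdots)/q)$ and $v(n)=e((bn^d+b'n^{d-1}+\cdots)/p)$, where $q\nmid a$ and $p\nmid b$. A match at $m$ implies that, for some $l\leq K$,
\begin{equation}\label{eq-weyl}
\Bigl\|\frac{la}q-\frac{lb}p\Bigr\|\leq\frac K{p^d},\qquad\Bigl\|\frac{l(dam+a')}q-\frac{lb'}p\Bigr\|\leq\frac K{p^{d-1}}.
\end{equation}
Assume $A>K$ and $q>dK$. By the first inequality, $a/q$ is within $Kp^{-2}$ of a fraction $u/(lp)$ with $p\nmid u$. Distinct primes in $[M,2M]$, where $M\geq A$, give distinct fractions, which are at least $(2KM)^{-2}$ apart. So for given $w$, at most $8K^3+1$ primes in each such interval can occur.

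Fix one of these primes, and fix $l$. As $m$ varies, $l(dam+a')$ runs once over the classes modulo $q$. If $d\geq3$, there are at most $p$ classes $b'$, so the second inequality of~\eqref{eq-weyl} holds for a proportion at most $2K/p+p/q$ of the values of $m$. If $d=2$, there are $O(\sqrt p)$ classes $b'$, and the proportion is $O(K/\sqrt p+\sqrt p/q)$. Summing over $l$ and over dyadic intervals, the total proportion is $O_K(A^{-1/2}+B/q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-poly}]
By~\eqref{eq-birkhoff}, we may assume $|\varphi|\leq1$. For $\eps>0$, let $E$ be the set of $x$ such that
\[
\limsup_{p\to+\infty}\ \sup_{P\in\sP_p}\Bigl|\frac1p\sum_{n<p}e(P(n+h)/p)\varphi(f^n(x))\Bigr|>\eps
\]
for some $h\in\Zz$. Suppose that $\mu(E)>0$. Since $f^{-1}(E)=E$, we may assume that $E=X$.

Fix an integer $J>8/\eps^2$ and let $\eta=1/(6J)$. By Lemma~\ref{lm-match} and the definition of $E$, we can choose successively integers $A_1<B_1<\cdots<A_J<B_J$ such that:
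\begin{enumerate}
\item[(i)] for $x$ outside a set of measure at most $\eta/J$, the sequence $(\varphi(f^n(x)))_n$ has an $(\eps,A_j,B_j)$-match at $0$;
\item[(ii)] for $j\geq2$, we have $\eta A_j\geq B_{j-1}$, and each $w\in\sW_q$ with $q\geq A_j$ has an $(\eta,A_1,B_{j-1})$-match at no more than $\eta q$ integers $0\leq m<q$.
\end{enumerate}
Let $L\geq B_J/\eta$ be an integer. By (i) and averaging over $x$, there is a sequence $z(n)=\varphi(f^n(x))$ which, at all but $\eta L$ integers $0\leq m<L$, has an $(\eps,A_j,B_j)$-match for every $j$.

For $j=J,J-1,\ldots,1$, in this order, we construct a family $\sI_j$ of disjoint intervals $[m,m+p)\subset[0,L)$ with $p\in[A_j,B_j]$, and a function $g_j$. This function vanishes outside the intervals, and has the form $\omega v(n-m)$ on $[m,m+p)$, with $|\omega|=1$ and $v\in\sW_p$.

Suppose that this has been done for all $i>j$. Call $m\in[0,L)$ \emph{forbidden} if one of the following holds:
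\begin{enumerate}
\item[(a)] $m>L-B_j$, or $z$ has no $(\eps,A_j,B_j)$-match at $m$;
\item[(b)] for some $i>j$, the interval $[m,m+B_j)$ meets some $I\in\sI_i$ without lying in $I$;
\item[(c)] for some $i>j$, it lies in some $I\in\sI_i$, and $g_i$ has an $(\eta,A_j,B_j)$-match at $m$.
\end{enumerate}
Condition (a) concerns at most $2\eta L$ integers. By (ii), each $I$ accounts for at most $2B_j\leq2\eta|I|$ integers in (b), and at most $\eta|I|$ in (c). So at most $3J\eta L=L/2$ integers are forbidden.

We now proceed greedily from left to right. Take the smallest $m$ which is neither forbidden nor already covered by $\sI_j$, and choose $p$ and $v$ giving an $(\eps,A_j,B_j)$-match of $z$ at $m$. Add $I=[m,m+p)$ to $\sI_j$, and choose $\omega$ so that $\sum_{n\in I}z(n)\overline{g_j(n)}$ is real and exceeds $\eps p$. In the end, $\sI_j$ covers all integers that are not forbidden. Since no starting point satisfies (b) or (c), we obtain
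\[
\frac1L\sum_{n<L}z(n)\overline{g_j(n)}\geq\frac\eps2,\qquad\Bigl|\frac1L\sum_{n<L}g_i(n)\overline{g_j(n)}\Bigr|\leq\eta\quad(i>j).
\]
The Cauchy--Schwarz inequality now gives
\[
\Bigl(\frac{J\eps}2\Bigr)^2\leq\frac1L\sum_{n<L}\Bigl|\sum_{j=1}^Jg_j(n)\Bigr|^2\leq J+J^2\eta\leq2J,
\]
which contradicts the choice of $J$.
\end{proof}

\subsection{Proof of Theorems~\ref{th-all} and~\ref{th-uniform}}

Let $X_0$ be a set of measure $1$ on which Theorem~\ref{th-multiple} holds with $k=1$, and on which Proposition~\ref{pr-poly} holds for every $d\geq3$, with $\sP_p$ the set of all polynomials of degree $d$. For a family as in Theorem~\ref{th-uniform}, the sequence $(\sF_p,p)$ is admissible. Any subsequence has a further subsequence along which the degree either tends to infinity or is a fixed integer $d\geq3$. In both cases the averages tend to $0$ on $X_0$. This proves the first assertion of Theorem~\ref{th-uniform}.

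For Theorem~\ref{th-all}, we may assume by~\eqref{eq-birkhoff} that $\varphi$ is bounded, so the $o(p)$ singularities of $\sF_p$ can be ignored. Elsewhere, $t_p$ is the sum of the trace functions of the arithmetically irreducible constituents of $\sF_p$. They are bounded in number and have conductor at most $\cond(\sF_p)$. By Clifford theory, a constituent which is not geometrically irreducible is induced from a proper extension of $\Fp$, and has trace zero at these points (compare~\cite[Lemma 5.3]{FKM2}).

The constituents of degree at least $3$ are handled by Theorem~\ref{th-uniform}, and those of degree $2$ by Proposition~\ref{pr-poly}. This proves (1). For (2), we may assume that $\int\varphi\,d\mu=0$. The constituents of degree at most $1$ are then handled by Bourgain's uniform Wiener--Wintner Theorem~\cite{Bo}: for $f$ weakly mixing and such $\varphi$, we have $\sup_\theta|\sum_{n<N}e(n\theta)\varphi(f^n(x))|=o(N)$ almost everywhere.

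\subsection{Counterexample}

It remains to show that Theorem~\ref{th-uniform} fails in degree $2$. By Baire's Theorem, there is an irrational $\alpha\in(0,1)$ such that $|\alpha-a_p/p|=o(p^{-2})$, with $0<a_p<p$, along an infinite set of primes. On $(\Rr/\Zz)^2$ with Lebesgue measure, let $f(x,y)=(x+2\alpha,y+x+\alpha)$ and $\varphi(x,y)=e(y)$. Then
\[
\varphi(f^n(x,y))=e(y+nx+n^2\alpha).
\]
Given any $(x,y)$, choose $b_p$ with $\|x-b_p/p\|\leq1/(2p)$, and let $t_p(n)=e(-(a_pn^2+b_pn)/p)$. Along our set of primes, we get $|s_p(x,y)|\geq2/\pi-o(1)$.

\section{Roots of a quadratic congruence}\label{sec-roots}

We now prove Theorem~\ref{th-roots}. We may assume that $c\leq1$. Let $\sR_j$ be the set of pairs $(p,\nu)$ with $2^j\leq p<2^{j+1}$, $0\leq\nu<p$ and $p\mid\nu^2+1$. Let $F_j$ be the sum, over $\sR_j$, of the indicator functions of the intervals with centre $\nu/p$ and radius $c2^{-j-1}$. To estimate overlaps, we use the classical description of roots as points in the hyperbolic plane (see~\cite{MW} for its use in fine-scale statistics over all moduli).

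\begin{lemma}\label{lm-overlap}
For $2\leq j\leq l$, we have $\int_\Rr F_jF_l\,d\lambda\ll j^{-2}$ if $j<l$, and $\int_\Rr F_j^2\,d\lambda\ll j^{-1}$.
\end{lemma}

\begin{proof}
Since $|\sR_j|\ll2^j/j$, it suffices to show that there are $O(2^l/j^2)$ pairs of distinct elements $(p,\nu)\in\sR_j$ and $(p',\nu')\in\sR_l$ whose intervals meet.

The discriminant $-4$ has class number one. So the points $z=(\nu+i)/p$ and $z'=(\nu'+i)/p'$ can be written $\gamma i$ and $\gamma'i$ with $\gamma,\gamma'\in\mathrm{SL}_2(\Zz)$. Let $v$ be the bottom row of $\gamma$, and let $g=\gamma^{-1}\gamma'$. Then $|v|^2=p$ and $|vg|^2=p'$. A bottom row determines the matrix up to an integer translation, so $(v,g)$ determines both roots. Let $n$ be the sum of the squares of the entries of $g$. The formula for the hyperbolic distance gives $n=2+pp'|z-z'|^2$. If the intervals meet, then $|z-z'|^2\leq2^{1-2j}$, and hence
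\[
2<n\leq D=10\cdot2^{l-j}.
\]

Fix $g$. The quadratic forms $|v|^2$ and $|vg|^2$ have discriminant $-4$ and resultant $n^2-4$. Let $\omega(m)$ be the number of $v\in(\Zz/m\Zz)^2$ at which their product vanishes. For a prime $q\equiv1\pmod4$, each form vanishes on two lines. Thus $2q-1\leq\omega(q)\leq4q-3$, and $\omega(q)=4q-3$ if $q\nmid n^2-4$.

Let $Y=2^{(j+1)/2}$. For squarefree $m\leq Y$, the number of $v\in\Zz^2\cap[-Y,Y]^2$ with $m\mid|v|^2|vg|^2$ is $4Y^2\omega(m)/m^2+O(mY)$, uniformly in $g$. We apply an upper-bound sieve of level $Y^{1/4}$ with the primes $q\equiv1\pmod4$ (see~\cite[Ch.\,6]{IK}). The number of such $v$ for which both forms take prime values at least $2^j$ is then
\[
\ll Y^2\prod_{\substack{q\leq Y^{1/4}\\q\equiv1\ (\mathrm{mod}\ 4)}}\Bigl(1-\frac{\omega(q)}{q^2}\Bigr)+Y^{3/2}\ll\frac{2^j}{j^2}\prod_{q\mid n^2-4}\Bigl(1+\frac1q\Bigr)^2.
\]

We have $(g_{11}\pm g_{22})^2+(g_{12}\mp g_{21})^2=n\pm2$. So each $n$ arises from at most $r_2(n-2)r_2(n+2)$ matrices, where $r_2$ counts representations as a sum of two squares. The function $\rho(m)=\frac14r_2(m)\prod_{q\mid m}(1+1/q)^2$ is non-negative, multiplicative, and bounded by a power of the divisor function. For such a function, the theorem of Nair and Tenenbaum~\cite{NT} gives
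\[
\sum_{2<n\leq D}\rho(n-2)\rho(n+2)\ll\frac D{(\log D)^2}\Bigl(\sum_{m\leq D}\frac{\rho(m)}m\Bigr)^2\ll D.
\]
The number of pairs is therefore $O(D2^j/j^2)=O(2^l/j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-roots}]
Let $G_K=\sum_{K\leq j<2K}F_j$. By Lemma~\ref{lm-overlap}, the sequence $(G_K)$ is bounded in $L^2([0,1])$. Duke, Friedlander and Iwaniec~\cite{DFI} proved that, for any interval $I\subset[0,1]$, the number of roots with $p\leq T$ and $\nu/p\in I$ is $(\lambda(I)+o(1))T/\log T$. Hence
\[
\int_IF_j\,d\lambda=\frac{c\lambda(I)+o(1)}{j\log2},\qquad\int_IG_K\,d\lambda\to c\lambda(I).
\]
It follows that $G_K$ converges weakly in $L^2([0,1])$ to the constant $c$. Let $E_M$ be the set of $y\in[0,1]$ for which $|y-\nu/p|\leq c/p$ has no solution with $p\geq M$. For large $K$, the function $G_K$ vanishes on $E_M$, so $c\lambda(E_M)=0$. This proves the first assertion.

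For the second, we use the system of~\cite[\S\,2]{HK}, namely $f(x,y)=(x+y,y)$ on $(\Rr/\Zz)^2$ with $\varphi(x,y)=e(x)$. Then
\[
s_p(x,y)=e(x)\sum_{\nu^2\equiv-1\ (\mathrm{mod}\ p)}\frac1p\sum_{n<p}e(n(y-\nu/p)).
\]
For almost all $y$, infinitely many $p$ have a root with $|y-\nu/p|\leq1/(2p)$. This root contributes at least $2/\pi$ in modulus. For irrational $y$, the other root $p-\nu$ contributes $o(1)$. So $\limsup|s_p|\geq2/\pi$ almost everywhere. On the other hand, $\|s_p\|_2^2\leq4/p$, so $\liminf|s_p|=0$ almost everywhere by Fatou's Lemma.
\end{proof}

\end{document}
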